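\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}\newcommand{\F}{\mathbb{F}}\newcommand{\A}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cP}{\mathcal{P}}\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A uniform bound for the number of primes in a congruence\\ between quadratic twists of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

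\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve over a number field of degree $d$ which is $N$-congruent, but not isogenous, to one of its quadratic twists. We show that $N$ has $O(\log 2d)$ distinct prime factors, with an absolute effective constant. This is optimal up to a factor $\log\log d$. Over $\Q$, at every level with sufficiently many prime factors, it strengthens Frengley's finiteness theorem to non-existence and proves his conjectural classification. The main step is an effective bound, polynomial in the level, for the heights of points of small degree on Cartan modular curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field with absolute Galois group $G_K$. Two elliptic curves over $K$ are \emph{$N$-congruent} if their $N$-torsion subgroups are isomorphic $G_K$-modules. One speaks of an \emph{$(N,r)$-congruence} when the isomorphism raises the Weil pairing to the power $r$. We write $\omega(N)$ for the number of distinct primes dividing $N$.

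\begin{defn}
Following \cite{Fr}, we say that $E/K$ \emph{admits a nontrivial quadratic twist-type $N$-congruence} if $E$ is $N$-congruent to a quadratic twist to which it is not isogenous over $K$.
\end{defn}

Building on work of Halberstadt and Cremona--Freitas, Frengley \cite[Theorem 1.2]{Fr} determined the set $\mathcal S$ of pairs $(N,r)$ for which infinitely many $j$-invariants over $\Q$ admit such a congruence. For each other pair the finiteness comes from Faltings' theorem, and is neither effective nor uniform in $N$. He conjectured \cite[Conjecture 1.4]{Fr} that just four $j$-invariants occur outside $\mathcal S$, so that always $N\le 48$. This is a precise form of the Frey--Mazur conjecture for quadratic twists.

The split Cartan case has been settled \cite{BPR,BDMTV}, as have the nonsplit Cartan curves of prime level up to $31$ \cite{BDMTV,HLLMP,LH}. These results leave open the nonsplit case when all the prime factors of $N$ are large. We prove the following, for all number fields at once.

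\begin{theorem}\label{thm:main}
There is an effective absolute constant $c$ with the following property. If $[K:\Q]=d$ and $E/K$ admits a nontrivial quadratic twist-type $N$-congruence, then
\[ \omega(N)\le c\log 2d .\]
In particular, if $\omega(N)>c\log 2$ then no elliptic curve over $\Q$ admits such a congruence, whatever the power $r$.
\end{theorem}

Call an odd prime $p$ a \emph{Cartan prime} of $E/K$ if $\bar\rho_{E,p}(G_K)$ lies in a Cartan subgroup of $\GL_2(\F_p)$, split or not. We deduce Theorem \ref{thm:main} from the next result, whose first part is an effective Mordell theorem for points of degree $d$.

\begin{theorem}\label{thm:cartan}
There are effective absolute constants $c_1,c_2,c_3$ such that the following hold for every non-CM elliptic curve $E$ over a number field of degree $d$.
\begin{enumerate}
\item[(i)] If $N$ is a product of at least $c_1\log 2d$ distinct Cartan primes of $E$, then $h(j(E))\le N^{c_2}$.
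\item[(ii)] The curve $E$ has at most $c_3\log 2d$ Cartan primes.
\end{enumerate}
\end{theorem}

\begin{remark}
Fix a non-CM curve $E/\Q$. Let $N$ be the product of the first $k$ primes beyond a suitable bound, so that $\bar\rho_{E,N}$ is surjective. Let $g=\mathrm{diag}(1,-1)$, and let $K$ be the field cut out by $\{h: hg=\pm gh\}$. Then $d\le N^3$, and $E/K$ admits a nontrivial quadratic twist-type $N$-congruence by \cite[Lemma 3.1]{Fr}. So $\omega(N)\gg\log d/\log\log d$ does occur.
\end{remark}

We do not bound $N$ itself. In particular we do not prove Frengley's conjecture at levels with few prime factors, where it contains Serre's uniformity question over $\Q$.

Turcas \cite{Tu} has shown that the Bombieri--Lang conjecture bounds the adelic index of a non-CM curve, and hence $N$, by an inexplicit function of $d$. He also reports \cite[\S1.4]{Tu} an announcement by Alp\"oge, without proofs, of that conjecture and of the bound $O(d^4)$ for each prime at which the image does not contain $\SL_2(\F_p)$. For fixed $d$ this would go further than Theorem \ref{thm:main}. As $d$ varies, the statements reported there bound the number of primes only by a power of $d$. We use none of them. For Cartan primes over imaginary quadratic fields, see Florit \cite{Fl}.

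The proof uses the divisor from Vojta's proof of the Mordell conjecture \cite{Vo2}. As in Bombieri's effective form of the Thue--Siegel method \cite{Bo}, one of the two unknown points is replaced by a known one. Ours is a CM point. By a theorem of Kolyvagin type it is parallel to the trace of the unknown point in every Hecke eigenspace. Its height is too small for Vojta's argument, but only by a power of $d$. We recover this loss from the involutions of the Cartan curve, which turn one pair of points into $2^{k}$ pairs when the level has $k$ prime factors. The closest earlier height bound is Parent's conditional one for quadratic points on $X_0(p)$ \cite{Pa}. Rank one quotients are used by Dogra--Le Fourn \cite{DL}, and automorphisms are used for effectivity by Garcia-Fritz--Pasten \cite{GP}.

Section \ref{sec:heights} contains height estimates valid on any modular curve. In Section \ref{sec:cartan} we estimate the height of a Cartan curve and of a CM point on it. Section \ref{sec:trace} shows that a point of large height has a large trace. The theorems are proved in Section \ref{sec:proofs}. All implied constants are absolute and effective.

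\section{Heights on Modular Curves}\label{sec:heights}

In this section $X$ and $Y$ are geometrically connected modular curves of level $n$ and positive genus, defined over a number field. Heights, intersection numbers and sums over places are normalised to be independent of that field. We use adelic line bundles in the sense of \cite{Zh}.

Let $I\le n^3$ be the degree of $j\colon X\to\mathbb P^1$. Put $\bar\lambda=I^{-1}j^*\bar{\mathcal O}(1)$, with the Fubini--Study metric at infinity. This is nef of degree $1$, and its height function is
\[ H(x)=\big(h(j(x))+O(1)\big)/I .\]

Embed $X$ in its Jacobian $J_X$ using a cusp. By the Manin--Drinfeld theorem, the image of a point in $J_X(\bar\Q)\otimes\R$ does not depend on the cusp. Let $\langle\,,\rangle$ be the N\'eron--Tate pairing, normalised so that the theta divisor has height $\frac12|x|^2$. A \emph{canonical bundle} on $X$ or $X\times Y$ will mean the pull-back of a symmetric $\R$-line bundle on $J_X$ or $J_X\times J_Y$ with its canonical metric. We specify it by its quadratic height function. It is nef if that quadratic form is nonnegative. The one with height $\frac12|x|^2$ is denoted $\bar\Theta$.

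At a finite place $v$, a canonical bundle has a frame of constant norm on any closed polydisc over $\C_v$. Indeed a map from a polydisc to an abelian variety lifts to the Raynaud uniformisation and has constant valuation in the toric directions, and there the metric comes from a formal model \cite{BL}.

For a nonzero section $s$ put $h(s)=\sum_v\log\|s\|_{v,\sup}$. Let $\bar L=\bar L_1-\bar L_2$ on $X\times Y$, with $\bar L_1,\bar L_2$ nef. Yuan's inequality \cite[Theorem 2.2]{Yu} and Minkowski's second theorem show that $H^0(mL)$ has a basis $(s_i)$ with
\begin{equation}\label{eq:yuan}
\sum_i h(s_i)\le -\frac{m^3}{6}\big(\bar L_1^3-3\bar L_1^2\bar L_2\big)+o(m^3).
\end{equation}
Whenever we take sections we first approximate real classes by rational ones, and let $m$ be large and divisible. This is harmless, since intersection numbers, curvatures and the heights of given points vary continuously with the class.

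\subsection{Discs}
For $j_1\in\bar\Q\setminus\{0,1728\}$ let $D_v(j_1)$ be the open disc with centre $j_1$ and radius
\[ r_v=\theta_v\min(|j_1|_v,|j_1-1728|_v),\]
where $\theta_v=|1728n^2|_v$ if $v$ is finite and $\theta_v=1$ otherwise.

\begin{lemma}\label{lem:discs}
The covering $j\colon X\to\mathbb P^1$ splits completely over $D_v(j_1)$.
\end{lemma}
\begin{proof}
For infinite $v$ the disc contains no branch point. Let $v$ be finite. If $|j_1|>1$, the Tate parameters satisfy $|q/q_1-1|<|n^2|$, so $q$ has an analytic $n$-th root.

Otherwise take a smooth Weierstrass model for $j_1$, with invariants $c_4,c_6$. The curve
\[ y^2=x^3-u\Big(\frac{c_4}{48}x+\frac{c_6}{864}\Big),\qquad u=\frac{j(j_1-1728)}{j_1(j-1728)},\]
has invariant $j$, and $|u-1|<|1728n^2|$ on the disc. In the original coordinates its coefficients differ from the given ones by less than $|n^2|$. By Hensel's lemma for multiplication by $n$, every $n$-torsion point extends over the disc.
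\end{proof}

\begin{lemma}\label{lem:inter}
If $\bar C$ is a nef canonical bundle on $X$, then
\[ \bar C\cdot\bar\lambda=\frac1I\sum_{v\mid\infty}\int\log\sqrt{1+|j|^2}\;c_1(\bar C)_v
\qquad\text{and}\qquad \bar C^2\le 2\deg(C)\,\bar C\cdot\bar\lambda .\]
Moreover $\bar\Theta\cdot\bar\lambda$ and $\bar\Theta^2$ are at most $n^{O(1)}$, and so is $|x|^2$ when $j(x)=1$.
\end{lemma}
\begin{proof}
Compute $\bar C\cdot\bar\lambda$ with the section of $\mathcal O(1)$ vanishing at $\infty$, as in \cite{CT}. The cusps have height $0$. The finite places contribute nothing, because $\{|j|_v>1\}$ is a union of open discs in $X$. The inequality follows from $\bar\lambda^2\ge0$ and the Hodge index theorem, applied to $\bar C-\deg(C)\bar\lambda$.

On the usual fundamental domain $\log\sqrt{1+|j|^2}\ll\operatorname{Im}\tau$. Expanding at each cusp in powers of $e^{2\pi i\tau/n}$, we see that a differential of norm $1$ contributes $O(n)$ to the integral. This gives the bounds for $\bar\Theta$. For the last claim use instead the section $j-1$, whose norm is at most $\sqrt2$.
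\end{proof}

From now on the points $x,y$ are noncuspidal, with $j\ne0,1728$. Put
\[ \kappa(x)=2h(j(x))+2\log n+20 .\]
Taylor expansions at $(x,y)$ are taken in the parameters $j-j(x)$ and $j-j(y)$.

\begin{lemma}\label{lem:cauchy}
Let $\bar L=\bar C+\alpha_1\bar\lambda_1+\alpha_2\bar\lambda_2$ on $X\times Y$, where $\bar C$ is canonical and $|\alpha_i|\le\mu$. Suppose that, on every fibre of either projection and at every infinite place, $c_1(\bar C)$ is at most a sum of squared absolute values of holomorphic differentials, having mass at most $\mu$ on each lift of a disc $D_v(j_1)$. If $s\ne0$ is a section of $mL$, then every exponent $(i_1,i_2)$ occurring in its expansion at $(x,y)$ satisfies
\[ i_1\kappa(x)+i_2\kappa(y)\ge -h(s)-m\,h_{\bar L}(x,y)-O(m\mu).\]
\end{lemma}
\begin{proof}
We may assume that $(i_1,i_2)$ is a vertex of the Newton polygon. Its coefficient is then a well defined vector $\xi$ in the fibre of $mL$, and $\sum_v\log\|\xi\|_v=-m\,h_{\bar L}(x,y)$. Work on the bidisc given by Lemma \ref{lem:discs}, with radii $r_v,r_v'$. For finite $v$ there is a frame of constant norm, so $\|\xi\|_v\,r_v^{i_1}r_v'^{\,i_2}\le\|s\|_{v,\sup}$.

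For infinite $v$ halve the radii, and write $\|s\|=|\psi|e^{-m\varphi}$ with $\psi$ holomorphic. Choose positive integer weights $e_1,e_2$ for which $(i_1,i_2)$ is the only exponent of least weight. Apply Jensen's inequality to $z\mapsto\psi(\zeta_1z^{e_1},\zeta_2z^{e_2})$, and average over $(\zeta_1,\zeta_2)$ in the boundary torus. This gives the same estimate up to a factor $e^{m\Delta}$, where $\Delta$ is the mean of $\varphi$ on the torus minus $\varphi(0,0)$.

Now $\Delta$ is computed by the Poisson--Jensen formula in one variable at a time. A sum of squared absolute values has subharmonic density, which on the half disc is therefore controlled by the mass on the whole disc. The potential of $\bar\lambda$ varies by $O(1)$. Hence $\Delta\le O(\mu)$. Finally, with the halved radii, $-\sum_v\log r_v\le\kappa(x)$.
\end{proof}

\subsection{Effective Positivity}
Let $F=F_1+F_2$ be the sum of the two fibre classes on $X\times X$.

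\begin{prop}\label{prop:pos}
Let $T\ge n$, and let $\bar L=\bar C+\alpha_1\bar\lambda_1+\alpha_2\bar\lambda_2$ on $X\times X$. Suppose that $|\alpha_i|\le T$, and that $\bar C$ is canonical with quadratic form at most $T(|x|^2+|y|^2)$ in absolute value. If $L-Z$ is nef for some effective $\R$-divisor $Z$ whose support avoids $(x,y)$, then
\[ h_{\bar L}(x,y)\ge-\big(H(x)+H(y)\big)/T-T^{O(1)} .\]
\end{prop}
\begin{proof}
Put $\bar L'=\bar L+(\bar\lambda_1+\bar\lambda_2)/2T$. It is a difference of nef bundles, each dominated by an $O(T)$ multiple of $\bar\Theta_1+\bar\Theta_2+\bar\lambda_1+\bar\lambda_2$. By Lemma \ref{lem:inter} and \eqref{eq:yuan}, $H^0(mL')$ has a basis of at most $m^2T^{O(1)}$ sections with $\sum h(s_i)\le m^3T^{O(1)}$.

The Seshadri constant of $F$ at any point is $1$, so a section of $mL'$ vanishes to order at most $mL'\cdot F$. Lemma \ref{lem:cauchy}, at a point above $(1,1)$, therefore gives $h(s_i)\ge-mT^{O(1)}$. Put $\delta=1/(8IT)$. It follows that all but $\delta^2m^2/4$ of the $s_i$ have $h(s_i)\le mT^{O(1)}$.

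On the other hand $L'-Z$ has Seshadri constant greater than $\delta$. So for large $m$ the sections of $mL'$ generate all jets of order less than $\delta m$ at $(x,y)$. At least $\delta^2m^2/2$ of the $s_i$ thus vanish there to order less than $\delta m$. One of them has height at most $mT^{O(1)}$, and we apply Lemma \ref{lem:cauchy} to it.
\end{proof}

Taking $\bar L=\pm(\bar C-\deg(C)\bar\lambda)$, pulled back from one factor, we obtain:

\begin{coro}\label{cor:comp}
Let $T\ge n$, and let $\bar C$ be a canonical bundle on $X$ with quadratic form at most $T|x|^2$ in absolute value. Then
$|h_{\bar C}(x)-\deg(C)H(x)|\le H(x)/T+T^{O(1)}$.
\end{coro}

\subsection{Dyson's Lemma}
The following is a variant of Vojta's lemma \cite{Vo1}. We include a proof because our weights are not proportional to the degrees.

\begin{lemma}\label{lem:dyson}
Let $Z$ be an effective divisor on $X\times Y$, with $\alpha=Z\cdot(X\times y)$ and $\beta=Z\cdot(x\times Y)$. Let $0<r_1\le\alpha/2$ and $0<r_2\le\beta/2$. Suppose given $t$ points, with distinct first coordinates and distinct second coordinates, at which every exponent in a local equation for $Z$ satisfies $i_1/r_1+i_2/r_2\ge1$. Then
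\[ t\,r_1r_2\le Z^2+(2g(Y)+t)\alpha^2 .\]
\end{lemma}
\begin{proof}
For each given point $z$, let $\nu_z$ be the order at $z$ with weights $1/r_1,1/r_2$. Two curves without common component have local intersection number at least $r_1r_2$ times the product of their orders.

Let $C$ be an irreducible curve which is not a fibre, and put $\alpha_C=C\cdot(X\times y)$. Differentiating its equation along $Y$ gives a nonzero section of $(\mathcal O(C)\otimes\Omega_Y)|_C$. This vanishes at $z$ to order at least $r_1r_2\nu_z(C)^2-r_1\nu_z(C)$, and $r_1\nu_z(C)\le\alpha_C$. Hence
\[ C^2\ge r_1r_2\sum_z\nu_z(C)^2-(2g(Y)+t)\alpha_C .\]
So the non-fibral part $Z'$ of $Z$ satisfies $Z'^2\ge r_1r_2\sum_z\nu_z(Z')^2-(2g(Y)+t)\alpha^2$.

Suppose that $Z-Z'$ consists of $u_1$ fibres $x\times Y$ and $u_2$ fibres $X\times y$. Each fibre contains at most one point $z$, so
\[ Z^2-Z'^2\ge u_1\beta+u_2\alpha\ge 2r_1r_2\sum_z\nu_z(Z-Z').\]
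Since $\nu_z(Z')^2+2\nu_z(Z-Z')\ge1$, the lemma follows.
\end{proof}

\section{Cartan Modular Curves and CM Points}\label{sec:cartan}

Fix a sufficiently small absolute constant $\eta>0$. Let $M$ be a product of $k\ge2$ distinct primes such that
\begin{equation}\label{eq:eta}
\sum_{p\mid M}1/p\le\eta .
\end{equation}
In particular these primes exceed any absolute constant that we need. A \emph{Cartan curve} of level $M$ is the modular curve $X/\Q$ attached to a choice of Cartan subgroup $C_p\subset G_p=\PGL_2(\F_p)$ for each $p\mid M$. Write $U\subset\PGL_2(\hat\Z)$ for its level subgroup. By \eqref{eq:eta} we have $M^2/2\le I\le 2M^2$. The normalisers of the $C_p$ give an action of $W=(\Z/2\Z)^k$ on $X$, which is free away from $j=0,1728,\infty$.

\subsection{Representations of $G_p$}
Call an irreducible representation of $G_p$ \emph{good} if it has dimension $p\pm1$ and is not isomorphic to its quadratic twist. All but five irreducible representations are good. Those of dimension $p-1$ are the cuspidal ones.

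\begin{lemma}\label{lem:rep}
Let $C\subset G_p$ be a Cartan subgroup and let $\sigma$ be good.
\begin{enumerate}
\item[(i)] The space $\sigma^C$ is spanned by a unit vector $u$. The sign by which the normaliser of $C$ acts on $u$ is independent of $C$.
\item[(ii)] If $V\subset G_p$ has order $p$, the projection $u^V$ of $u$ to $\sigma^V$ has $\|u^V\|^2\le2/(p-1)$.
\item[(iii)] Let $e_p$ be the projector of $\R[G_p/C]$ onto its good part, respectively its good cuspidal part. Its off-diagonal entries are $O(1/p)$. Its diagonal entries are $1+O(1/p)$, respectively $\frac12+O(1/p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The dimension is read from the character table. The nontrivial coset of $C$ in its normaliser consists of involutions, half in each of the two conjugacy classes. So the sign is the mean of the two corresponding character values.

(ii) If $C$ normalises $V$ then $u^V$ is fixed by a Borel subgroup, and so is zero. Otherwise $V$ has at least $p-1$ conjugates under $C$, all giving the same norm. By Schur's lemma, the projectors attached to the $p+1$ subgroups of order $p$ have sum $0$ or $2$.

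(iii) In the first case $1-e_p$ is a projector of rank $O(p)$ with constant diagonal, so all its entries are $O(1/p)$. In the second case we may for the same reason use all the cuspidal representations. The entries are then
$\frac{1}{p(p+1)}\sum_{h\in gC}\psi(h)$, where $\psi$ is the sum of the cuspidal characters. This function is $(p-1)^2/2$ at the identity, $-(p-1)/2$ at other unipotent elements, and $0$ or $2$ elsewhere. A coset $gC$ contains at most two unipotent elements, since $\tr^2=4\det$ is a nontrivial quadratic equation on it.
\end{proof}

\subsection{Jacobians}
A \emph{type} is a representation $\sigma=\bigotimes_{p\mid M}\sigma_p$ with each $\sigma_p$ good. Thus $\dim\sigma\asymp M$. Let $\cF_\sigma$ be the set of newforms $f$ of weight $2$ on $\Gamma_0(M^2)$ for which $\sigma$ is the space of vectors of full level $M$ in the associated representation $\pi_f$ of $\PGL_2(\A_{\rm fin})$. Put $\cF=\bigcup_\sigma\cF_\sigma$. No $f\in\cF$ has CM: the CM field would ramify at some $p\mid M$, and $\sigma_p$ would be isomorphic to its twist.

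By Lemma \ref{lem:rep}(i), $\pi_f^U$ is spanned by a unit vector $u_f$. The $\sigma$-part of the space of differentials on $X$ is the sum of these lines over $f\in\cF_\sigma$. So the abelian variety $A_f$ occurs exactly once in $J_X$, up to isogeny over $\Q$. Let $x_f$ be the component of $x$ in the $f$-eigenspace $V_f\subset J_X(\bar\Q)\otimes\R$. The canonical bundle $\bar\Theta_f$ with height $\frac12|x_f|^2$ is nef of degree $1$. Its curvature $\mu_f$ is the squared absolute value of the normalised differential $u_f$, and is $W$-invariant.

Let $Y$ be another Cartan curve of level $M$. Rescaling an isogeny, we identify the spaces $V_f$ for $X$ and $Y$ isometrically. This respects the action of $G_\Q$, and also that of $W$ by Lemma \ref{lem:rep}(i). Let $\bar\cP_f$ be the canonical bundle on $X\times Y$ with height $\langle x_f,y_f\rangle$. It has degree $0$ on all fibres. For $\bar\cP=\sum t_f\bar\cP_f$, the Deligne pairing along $X$ (see \cite[Chapter 4]{YZ}) is
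\begin{equation}\label{eq:deligne}
\langle\bar\cP,\bar\cP\rangle_{X\times Y/Y}=-2\sum t_f^2\bar\Theta_f,
\qquad\text{so that}\qquad \cP^2=-2\sum t_f^2 .
\end{equation}
Indeed, the pairing may be formed over $J_Y$. There $[2]^*$ multiplies it by $4$, so it is canonical. Its height at $y$ is $-\sum t_f^2|y_f|^2$ by the Faltings--Hriljac theorem.

\begin{lemma}\label{lem:curve}
For $f\in\cF$ we have $\bar\Theta_f\cdot\bar\lambda\ll M^{-2}\log M$.
\end{lemma}
\begin{proof}
Let $E(\tau,s)$ be the Eisenstein series of level $1$. Put $R(s)=\int E(\tau,s)\mu_f$ and $s_0=1+1/\log M$. Since $E(\tau,s_0)\gg\operatorname{Im}\tau$ on the fundamental domain, by Lemma \ref{lem:inter} it suffices to show that $R(s_0)\ll\log M$. Rankin--Selberg unfolding gives
\[ R(s)=\Big(\frac{M}{4\pi}\Big)^s\Gamma(s+1)\,\frac{\zeta^M(s)L^M(s,\Ad f)}{\zeta^M(2s)}\sum_{l\mid M^\infty}b_l\,l^{-s},\qquad b_l\ge0,\]
where the superscript removes the Euler factors at $M$. The last sum decreases with $s$, and $R$ has residue $3/\pi$ at $s=1$. Hence
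\[ (s_0-1)R(s_0)\ll L(s_0,\Ad f)/L(1,\Ad f).\]

As $f$ has no CM, every zero $\rho$ of the completed function $\Lambda(s,\Ad f)$ satisfies $|1-\rho|\gg1/\log M$ (see \cite{GHL} and \cite[Theorem 5.44]{IK}). So for $1\le s\le s_0$,
\[ \frac{\Lambda'}{\Lambda}(s)=\sum_\rho\operatorname{Re}\frac1{s-\rho}\ll\sum_\rho\operatorname{Re}\frac1{s_0-\rho}=\frac{\Lambda'}{\Lambda}(s_0)\ll\log M .\]
On integrating we find that the ratio of $L$-values is $O(1)$.
\end{proof}

\subsection{The Height of a CM Point}
Let $K_0=\Q(\sqrt{-7})$ and $j_0=-3375$. From now on $Y$ is the Cartan curve attached to $(\mathcal O_{K_0}/M)^\times$. It has a CM point $Q\in Y(K_0)$ above $j_0$.

We use Nekov\'a\v r's extension of Kolyvagin's theorem to arbitrary level \cite[Theorem 3.2]{Ne}. If $A$ is a $\Q$-simple quotient of $J_Y$ without CM, and the image of $Q$ in $A$ is not torsion, then $A(K_0)\otimes\Q$ has dimension $1$ over the Hecke field of $A$. Consequently
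\begin{equation}\label{eq:rankone}
\langle R,Q_f\rangle^2=|R|^2|Q_f|^2\qquad\text{for all $f\in\cF$ and all $R\in V_f$ fixed by $G_{K_0}$.}
\end{equation}

\begin{prop}\label{prop:cm}
For every type $\sigma$ we have $\sum_{f\in\cF_\sigma}|Q_f|^2\asymp M^{-1}\log M$.
\end{prop}
\begin{proof}
Identify the fibre of $Y$ above $j_0$ with $\prod G_p/C_p$. Let $\phi$ be the projection to the $\sigma$-part of the indicator function of $Q$. It is a vector of $\sigma$ fixed by $\prod C_p$, and $\|\phi\|^2=\dim\sigma/I\asymp1/M$. The real divisor $D=\sum\phi(y)y$ has degree $0$ and class $\sum_{f\in\cF_\sigma}Q_f$.

We write $-|D|^2$ as a sum of local symbols, using the parameter $j-j_0$ at each point \cite[\S5]{Gr}. The symbol at $v$ is the renormalised energy of the charges $\phi(y)$.

For infinite $v$, spread each charge over the lift of $D_v(j_0)$ at $y$, with a fixed smooth radial density of compact support. The symbol is the energy of the new distribution plus $O(\|\phi\|^2)$. With respect to hyperbolic measure the new density has mean zero and $L^2$-norm $O(\|\phi\|)$. Selberg's bound $\lambda_1\ge3/16$ shows that its energy is $O(\|\phi\|^2)$.

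For finite $v$, move each charge to the boundary point of the lifted disc in the Berkovich curve. Let $\mathcal E_v\ge0$ be the resulting energy. The symbol is $\mathcal E_v+\|\phi\|^2\log r_v$, and so
\begin{equation}\label{eq:energy}
|D|^2=\sum_{v\nmid\infty}\big(\|\phi\|^2\log(1/r_v)-\mathcal E_v\big)+O(\|\phi\|^2).
\end{equation}
This gives the upper bound, since $\sum_{v\nmid\infty}\log(1/r_v)=2\log M+O(1)$.

By Thomson's principle, $\mathcal E_v$ is at most the energy of any flow with the given sources. Let $\zeta_r$ be the point of the Berkovich $j$-line with centre $j_0$ and radius $r$. Lift the path $(\zeta_r)_{r\le1}$ to a component of the full level $M$ curve, and let $\Delta_r\subset\SL_2(\Z/M\Z)/\pm1$ be the decomposition group at radius $r$. Let the charges flow along the images in $Y$ of the translates of this path. Points of $Y$ above $\zeta_r$ correspond to orbits $O$ of $\Delta_r$ on the fibre. The current through such a point is $\sum_{y\in O}\phi(y)$, and the element of length there is $dr/(r\,\#O)$.

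The group $\Delta_1$ contains $\SL_2(\F_q)$ for any prime $q\mid M$ not below $v$. This follows from the irreducibility of the reduction of the modular curve and of its Igusa components \cite[Chapters 10 and 13]{KM}. As $\sigma_q$ has no vector fixed by $\SL_2(\F_q)$, the currents cancel at $r=1$. We have therefore constructed a flow with the right sources, and
\[ \mathcal E_v\le\int_{r_v}^1\|\phi^{\Delta_r}\|^2\,\frac{dr}{r}.\]
In particular every term of the sum in \eqref{eq:energy} is nonnegative.

Now let $v\mid p\mid M$ and $|p|^{1/2}<r<1$. Since $\Delta_r$ is piecewise constant we may take $r\in p^{\Q}$. As $p>7$, we have $j_0\not\equiv0,1728\pmod p$. So $t=j-j_0$ is a deformation parameter, and $\Delta_r$ acts trivially on the prime-to-$p$ level structure. We claim that the $p$-torsion field over $\zeta_r$ contains an element $z$ with $|z^p-t|<|t|$.
\begin{itemize}
\item In the ordinary case it contains the $p$-th root of the Serre--Tate parameter, which is a constant times $1+ut+\cdots$ with $u$ a unit. Subtracting $1$ from the root of this series and rescaling gives $z$.
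\item In the supersingular case the Hasse invariant has a simple zero. The terms $u_1tX^p+u_2X^{p^2}$ of the formal multiplication $[p](X)$, with $u_i$ units, then form a side of its Newton polygon. We take for $z$ a constant multiple of $X^{p-1}$, where $X$ is a corresponding root.
\end{itemize}
The residue extension is therefore inseparable, and $\Delta_r$ contains a subgroup of $\SL_2(\F_p)$ of order $p$. By Lemma \ref{lem:rep}(ii), $\|\phi^{\Delta_r}\|^2\le\frac12\|\phi\|^2$. Hence \eqref{eq:energy} gives $|D|^2\ge\|\phi\|^2(\frac14\log M-O(1))$.
\end{proof}

\section{Traces of Points of Small Degree}\label{sec:trace}

Let $X$ be a Cartan curve of level $M$. To use \eqref{eq:rankone} we must show that the Galois conjugates of a point do not cancel in the eigenspaces which carry $Q$. We first show that only isogenous conjugates interact.

\subsection{Correspondences of Small Degree}
The gonality of $X$ is at least $7I/800$ by \cite{Ab}. The first step of the next proof is a device from the study of automorphisms of modular curves (see \cite{DLM}).

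\begin{lemma}\label{lem:corr}
Let $Z$ be an effective divisor on $X\times X$, defined over $\Q$ and without fibral components. Suppose that $6Z\cdot F$ is less than the gonality of $X$. Then each component of $Z$ lies above the curve of cyclic $n$-isogenies in $\mathbb P^1\times\mathbb P^1$, for some $n\le M^4$.
\end{lemma}
\begin{proof}
By the Eichler--Shimura relation, the Hecke operator $T_2$ commutes with every endomorphism of $J_X$ defined over $\Q$. So
\[ ZT_2(x)+T_2Z(x_0)\sim T_2Z(x)+ZT_2(x_0)\]
for all $x,x_0$. These divisors have degree less than the gonality, and so are equal. Taking $x$ generic gives $ZT_2=T_2Z$ as correspondences. The image of the cusps under $Z$ is then a finite $T_2$-stable set, so it consists of cusps.

The branches of $Z$ above the cusps are thus given by $j(x)=j(\tau)$ and $j(y)=j(\varphi(\tau))$, for finitely many germs
\[ \varphi(\tau)=a\tau+b+\psi(\tau),\qquad a\in\Q_{>0},\quad b\in\C/\Z,\]
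where $\psi$ is a Puiseux series in $e^{2\pi i\tau}$ without constant term. By commutation, for each germ $\varphi$ there is a germ $\varphi_1$ such that $\varphi(\tau/2)$ is one of $2\varphi_1(\tau)$, $\varphi_1(\tau)/2$ and $(\varphi_1(\tau)+1)/2$.

Iterate this within the finite set of germs. The order of $\psi$ is halved at each step, so $\psi=0$. The coefficient $a$ is replaced by $a/4$ or by $a$, so it is eventually constant. From then on $b$ is doubled at each step, so $b$ is rational. Hence every component lies above a curve of cyclic $n$-isogenies. Comparing degrees gives $n\le I\,(Z\cdot F)\le I^2/6\le M^4$.
\end{proof}

Fix a non-CM elliptic curve and a basis of its Tate module. The points of $X(\bar\Q)$ in its geometric isogeny class are then identified with $\PGL_2(\A_{\rm fin})/U$. Given real weights $(q_f)_{f\in\cF}$, put
\[ \Phi(x,y)=\sum_f q_f\big(\pi_f(g_1)u_f,\pi_f(g_2)u_f\big)\]
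if $x=g_1U$ and $y=g_2U$ lie in one such class. Put $\Phi(x,y)=0$ if $x$ and $y$ are not isogenous.

\begin{prop}\label{prop:pairs}
Suppose that $0\le q_f\ll1/M$ and $\sum q_f\le1$. If $x,y$ are non-CM points with $H(x)=H(y)=H$, then
\[ \sum_f q_f\langle x_f,y_f\rangle\ge\big(2\Phi(x,y)-O(M^{-1/4})\big)H-M^{O(1)} .\]
\end{prop}
\begin{proof}
Put $\bar\cP=\sum q_f\bar\cP_f$ on $X\times X$. First suppose that $x$ and $y$ are related by a cyclic isogeny of degree $n\le M^4$. Then $(x,y)$ lies on the Hecke correspondence $Ug_1^{-1}g_2U$. On this curve the ratio of the degrees of $\cP$ and $\lambda_1$ is $2\Phi(x,y)$. The same holds on each geometric component, as these are Galois conjugate. Each component is covered by a modular curve of level $Mn$, on which $\bar\cP$ is canonical. The claim follows from Corollary \ref{cor:comp}, with $T$ a sufficiently large fixed power of $M$.

In the remaining case $\Phi(x,y)\ll M^{-1/4}$. Indeed $\pi_f$ is tempered, so by \cite{CHH} its matrix coefficient at a cyclic isogeny of degree $n$ is $O(n^{-1/3}\dim\sigma)$.

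Put $\epsilon=M^{-1/4}$ and $q^2=\sum q_f^2\ll1/M$. The class $L=\cP+\epsilon F$ has $L^2=2\epsilon^2-2q^2>0$, and is big. Let $L=L^++L^-$ be its Zariski decomposition, which is Galois invariant. By Proposition \ref{prop:pos} it suffices to show that $(x,y)$ is not in the support of $L^-$.

Write $L^+=L_0+\epsilon_1F_1+\epsilon_2F_2$ with $L_0\cdot F_i=0$. We have $0\le\epsilon_i\le\epsilon$, $L_0^2\le0$ and $(L^+)^2\ge L^2$. Therefore $-L_0^2\le2q^2$ and $\epsilon_i\ge\epsilon/2$. Let $Z$ be the sum of the conjugates of a component of $L^-$, and put $z=Z\cdot F$. Since $L^+\cdot Z=0$ we have $|L_0\cdot Z|\ge\epsilon z/2$, and in particular $Z$ is not fibral. Adjunction gives $Z^2\ge-2g(X)z$. By the Hodge index theorem,
\[ \epsilon^2z^2/4\le 2q^2\big(z^2+2g(X)z\big).\]
Hence $z\ll M^{3/2}$. Lemma \ref{lem:corr} applies, and shows that $(x,y)\notin Z$.
\end{proof}

\subsection{Choosing the Level}
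To control the isogenous conjugates we discard some primes, and move the curve within its isogeny class as in Elkies' work on $K$-curves \cite{El}.

\begin{prop}\label{prop:trace}
Given $c_0\ge100$, there is an effective $c_1$ with the following property. Let $K\supset K_0$ with $[K:K_0]\le d$, let $E/K$ be a non-CM elliptic curve, and let $N$ be a product of at least $c_1\log2d$ distinct Cartan primes of $E$. Then there exist
\begin{itemize}
\item a divisor $M$ of $N$ satisfying \eqref{eq:eta}, with $2^k\ge(2d)^{c_0}$, and
\item a Cartan curve $X$ of level $M$ and a point $P\in X(K)$, coming from a curve $K$-isogenous to $E$,
\end{itemize}
such that either $H(P)\le M^{O(1)}$ or
\[ \sum_{f\in\cF}\langle P_f,Q_f\rangle^2\gg d^{-8}H(P)\log M .\]
\end{prop}
\begin{proof}
Let $\Gamma\subset G_{K_0}$ be the stabiliser of the geometric isogeny class of $E$. It contains $G_K$ with index at most $d$. Its action on Tate modules, transported by isogenies, gives a homomorphism $\Gamma\to\PGL_2(\A_{\rm fin})$. Through this it acts on the isogeny class by left multiplication. For $p\mid N$ let $U_p\subset\PGL_2(\Z_p)$ be the preimage of a Cartan subgroup containing the image of $G_K$.

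\emph{The level.} Let $N'$ be the product of the $\lfloor\eta\,\omega(N)/2\rfloor$ largest prime factors of $N$. These exceed $\omega(N)/2$, so $N'$ satisfies \eqref{eq:eta}. For $M\mid N'$ let $O_M$ be the $\Gamma$-orbit of the base point of $\prod_{p\mid M}\PGL_2(\Q_p)/U_p$. It has at most $d$ elements. Choose $M$ to maximise $2^{\omega(M)}/\#O_M$. Then $2^k\ge2^{\omega(N')}/d\ge(2d)^{c_0}$ if $c_1$ is large. Also, by maximality,
\begin{equation}\label{eq:fibres}
\text{for each $l\mid M$, the fibres of $O_M\to O_{M/l}$ have at most $2^{\omega(l)}$ elements.}
\end{equation}
Let $X$ be the corresponding Cartan curve.

\emph{The point.} At each prime $\ell$, the curve $E$ gives a vertex of the tree of $\PGL_2(\Q_\ell)$. This vertex is fixed by $G_K$, and by $\Gamma$ for almost all $\ell$. The centre of its $\Gamma$-orbit is a vertex or the midpoint of an edge, and is fixed by $\Gamma$. For each $\ell\nmid M$, replace our vertex by the last vertex on the path to this centre. The new vertex is still fixed by $G_K$, and its $\Gamma$-orbit is one vertex or two adjacent vertices. This defines $P\in X(K)$, which we take as the base point. The set $O_M$ is unchanged.

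Let $O=\Gamma P$. Let $\Gamma'\subset\Gamma$ be the subgroup fixing the vertices of $P$ at all primes, and put $O'=\Gamma'P\subset\prod_{p\mid M}G_p/C_p$. Since $[\Gamma:\Gamma']\le d$, there is a set $\cB$ of at most $\log_2d$ primes whose vertices already have common stabiliser $\Gamma'$.

\emph{The weights.} Call a type $\sigma$ \emph{allowed} if $\sigma_p$ is cuspidal for every $p\in\cB$ dividing $M$. For $\sigma$ allowed and $f\in\cF_\sigma$, put
\[ q_f=\frac{\dim\sigma}{I}\cdot\frac{|Q_f|^2}{\sum_{f'\in\cF_\sigma}|Q_{f'}|^2},\]
where $I$ refers to $X$. Put $q_f=0$ for the other $f$. By Proposition \ref{prop:cm} we have $q_f\ll|Q_f|^2/\log M$, and these weights satisfy the hypotheses of Proposition \ref{prop:pairs}.

Suppose that $q_f\ne0$. At a prime $p\in\cB$ dividing $M$, the representation $\pi_{f,p}$ is compactly induced from $\sigma_p$. The copies of $\sigma_p$ at different vertices are therefore orthogonal. At a prime $\ell\in\cB$ not dividing $M$, the spherical unit vectors at two adjacent vertices have inner product $a_\ell(f)/(\ell+1)$. This is at most $2\sqrt2/3<17/18$ in absolute value. Grouping the elements of $O$ by their vertices at $\cB$, we deduce that
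\[ \Big\|\sum_{gU\in O}\pi_f(g)u_f\Big\|^2\ge18^{-\#\cB}\Big\|\sum_{gU\in O'}\pi_f(g)u_f\Big\|^2 .\]
The norm on the right depends only on the type of $f$. Let $e=\bigotimes e_p$ be the projector onto the allowed types. Multiplying by $q_f$ and summing gives
\[ \sum_{x,y\in O}\Phi(x,y)\ge18^{-\#\cB}\|e\mathbf 1_{O'}\|^2=18^{-\#\cB}\,\#O'\sum_{y\in O'}\prod_{p\mid M}e_p(P,y).\]
Sort the $y\in O'$ by the set of primes at which they differ from $P$. By Lemma \ref{lem:rep}(iii), \eqref{eq:fibres} and \eqref{eq:eta}, the last sum is at least
\[ \prod_{p\mid M}e_p(P,P)\cdot\Big(2-\prod_{p\mid M}\big(1+O(1/p)\big)\Big)\ge\tfrac14\,2^{-\#\cB}.\]
Thus $\sum_{x,y\in O}\Phi(x,y)\ge\frac14d^{-6}$.

Finally let $R_f$ be the mean of the conjugates of $P_f$ over $K_0$. Apply Proposition \ref{prop:pairs} to every pair of conjugates of $P$. Each isogeny class makes a nonnegative contribution to the sum of $\Phi$, so
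\[ \sum_f q_f|R_f|^2\ge\big(\tfrac12d^{-8}-O(M^{-1/4})\big)H(P)-M^{O(1)} .\]
Here $M$ is large and $M\ge(2d)^{100}$, so the bracket is at least $\frac14d^{-8}$. By \eqref{eq:rankone},
\[ \langle P_f,Q_f\rangle^2=\langle R_f,Q_f\rangle^2=|R_f|^2|Q_f|^2\gg q_f|R_f|^2\log M .\]
The proposition follows on summing over $f$.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proofs}

We use the isogeny theorem of Masser--W\"ustholz, in the effective form of Gaudron--R\'emond \cite[Theorem 1.4]{GR}. Let $A,A'$ be isogenous abelian varieties of dimension at most $2$ over a number field of degree $d$. Then there are isogenies in both directions of degree at most $(2d\max(1,h_{\rm Fal}(A)))^{O(1)}$. Recall also that $\max(1,h_{\rm Fal}(E))\asymp\max(1,h(j(E)))$.

\begin{proof}[Proof of Theorem \ref{thm:cartan}(i)]
Replace the field of definition $K$ by $KK_0$, and apply Proposition \ref{prop:trace} with a large absolute constant $c_0$. Put $H=H(P)$. It suffices to show that $H\le M^{O(1)}$. Indeed an isogeny of degree $n$ changes the Faltings height by at most $\frac12\log n$, so the isogeny theorem transfers the bound to $E$.

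Suppose then that $H$ exceeds a sufficiently large fixed power of $M$. Define $S,\gamma>0$ and real numbers $t_f$ by
\[ S^2=\sum_{f\in\cF}\langle P_f,Q_f\rangle^2=\gamma^2H\log M,\qquad t_f=\langle P_f,Q_f\rangle/S .\]
Corollary \ref{cor:comp} gives $|P_f|^2\le4H$. Together with Propositions \ref{prop:cm} and \ref{prop:trace}, this shows that $d^{-8}\ll\gamma^2\ll1$. In particular $2^k\gamma^4$ is as large as we please, by the choice of $c_0$. We shall prove that it is bounded.

\emph{The divisor.} Consider
\[ \bar A=\frac1{\#\cF}\sum_f\bar\Theta_f\ \text{ on }X,\qquad \bar B=\sum_f t_f^2\bar\Theta_f\ \text{ on }Y,\qquad \bar\cP=\sum_f t_f\bar\cP_f\ \text{ on }X\times Y.\]
The first two are nef of degree $1$, and $\cP^2=-2$. For a large absolute constant $C_1$, independent of $c_0$, put
\[ \delta=\frac{C_1}{\gamma^2M^2},\qquad b=\frac{16H}{S}=\frac{16S}{\gamma^2\log M},\qquad a=\frac{1+\delta}{b},\qquad \bar L=a\bar A+b\bar B-\bar\cP .\]
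Then $\delta\le1$, $a\le1\le b$ and $L^2=2\delta$. An element $w\in W$ multiplies $P_f$ and $Q_f$ by the same sign. So by Proposition \ref{prop:cm},
\begin{equation}\label{eq:neg}
h_{\bar L}(wP,wQ)\le2aH+\frac b2\max_f|Q_f|^2-S\le\frac S4+O\Big(\frac{S}{\gamma^2M}\Big)-S\le-\frac S2 .
\end{equation}

\emph{A small section.} Let $\bar L_1$ be the nef canonical bundle with height
\[ \tfrac12\sum_f\big|b^{-1/2}x_f-b^{1/2}t_fy_f\big|^2 .\]
Then $\bar L=\bar L_1-\bar L_2$, where $\bar L_2=(\#\cF/b-a)\bar A$. This is nef, since $\#\cF\ge2$ by Proposition \ref{prop:cm}. As $\bar L_2$ comes from $X$,
\[ \bar L_1^3-3\bar L_1^2\bar L_2=\bar L^3-3b\,(\bar L_2^2)_X\ge\bar L^3-M^{O(1)} .\]

Now expand $\bar L^3$. The terms $\bar B^3$ and $\bar B^2\bar\cP$ vanish, and $\bar A\bar B^2\ge0$. By \eqref{eq:deligne} we have $\bar B\bar\cP^2=-2(\bar B^2)_Y$. All the other terms have bounded coefficients, because $ab\le2$. They are at most $M^{O(1)}$ in absolute value by Lemma \ref{lem:inter}, since $\bar\Theta_X+\bar\Theta_Y\pm\bar\cP$ is nef. Hence
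\[ \bar L_1^3-3\bar L_1^2\bar L_2\ge-6b\,(\bar B^2)_Y-M^{O(1)} .\]
By Lemmas \ref{lem:inter} and \ref{lem:curve}, $(\bar B^2)_Y\ll M^{-2}\log M$. As $H$ is large, the right-hand side is therefore at least $-O(S/\gamma^2M^2)$. By Riemann--Roch, $h^0(mL)\ge\delta m^2+o(m^2)$. So \eqref{eq:yuan} gives a nonzero section $s$ of $mL$ with $h(s)\le O(mS/C_1)$. We choose $C_1$ so that $h(s)\le mS/8$.

\emph{Its vanishing.} On the fibres of the two projections, the curvature of $\bar L$ is that of $a\bar A$ or of $b\bar B$. The measures $\mu_f$ are $W$-invariant, and $W$ permutes the lifts of a disc freely. So Lemma \ref{lem:cauchy} applies with $\mu=2^{-k}b\ll S/(2^k\gamma^2)$, and its error term is at most $mS/8$. By \eqref{eq:neg}, at each of the $2^k$ points $(wP,wQ)$ every exponent of $s$ satisfies
\[ i_1\kappa(P)+i_2\kappa(Q)\ge mS/4 .\]
We have $\kappa(P)\ll M^2H$ and $\kappa(Q)\ll\log M$. Thus Lemma \ref{lem:dyson} applies to $\operatorname{div}(s)$, with $\alpha=ma$, $\beta=mb$ and
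\[ r_1=\frac{mS}{C_2M^2H},\qquad r_2=\frac{mS}{C_2\log M}\]
for a large absolute constant $C_2$. After division by $m^2$ it gives
\[ \frac{2^k\gamma^2}{C_2^2M^2}\le\frac{2C_1}{\gamma^2M^2}+O(M^2a^2).\]
The last term is negligible, since $a^2\ll(\log M)/H$. Hence $2^k\gamma^4\ll1$, which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cartan}(ii)]
Put $k_0=\lceil c_1\log2d\rceil$, where we may assume $c_1\ge1$. Let $N$ be a product of $t\ge k_0$ distinct Cartan primes, and let $N_0$ be the product of the smallest $k_0$ of them. Then $2d\le N_0$, and $h(j(E))\le N_0^{c_2}$ by part (i).

We now argue as in \cite{MW}. Choose an endomorphism $g$ of $E[N]$ which commutes with $G_K$ and is nonscalar modulo every $p\mid N$. Let $A'$ be the quotient of $E^2$ by the graph of $g$. There is an isogeny $A'\to E^2$ of degree $n\le N_0^{O(1)}$. The composite $E^2\to A'\to E^2$ is an integer matrix which kills the graph of $g$, so its entries are divisible by $N$. Comparing degrees gives $N^2n\ge N^4$. Therefore
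\[ N_0^{\lfloor t/k_0\rfloor}\le N\le N_0^{O(1)},\]
and $t\ll k_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $N$ is odd and squarefree. Let $\chi\ne1$ be the quadratic character of the twist. The congruence is given by a matrix $g\in\GL_2(\Z/N\Z)$ with
\[ g\,\bar\rho_{E,N}(\tau)\,g^{-1}=\chi(\tau)\bar\rho_{E,N}(\tau)\qquad\text{for all }\tau\in G_K .\]
If $\chi(\tau)=-1$, it follows that both $g$ and $\bar\rho_{E,N}(\tau)$ have trace zero. In particular the centraliser of $g$ modulo each $p\mid N$ is a Cartan subgroup. So every $p\mid N$ is a Cartan prime of $E$ over the quadratic extension cut out by $\chi$. If $E$ has no CM, we conclude by Theorem \ref{thm:cartan}(ii).

Suppose that $E$ has CM by an order $\mathcal O$ in a field $K_1$. The twist by the character of $KK_1/K$ is $K$-isogenous to $E$. Since the congruence is nontrivial, $\chi$ is therefore nontrivial on $G_{KK_1}$. The image of this group in $(\mathcal O/N\mathcal O)^\times$ is then generated by elements of trace zero, so modulo scalars it is killed by $2$. On the other hand it has index at most $6d$, by \cite[Corollary 1.5]{BC}. Each group $(\mathcal O/p\mathcal O)^\times/\F_p^\times$ is cyclic of order at least $p-1$. Hence $\prod_{p\mid N}\frac{p-1}{2}\le6d$, and again $\omega(N)\ll\log2d$.
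\end{proof}

\begin{thebibliography}{HLLMP}
\bibitem[Ab]{Ab} D. Abramovich, \emph{A linear lower bound on the gonality of modular curves}, Int. Math. Res. Not. (1996).
\bibitem[BDMTV]{BDMTV} J. Balakrishnan, N. Dogra, J. S. M\"uller, J. Tuitman and J. Vonk, \emph{Explicit Chabauty--Kim for the split Cartan modular curve of level 13}, Ann. of Math. 189 (2019); \emph{Quadratic Chabauty for modular curves: algorithms and examples}, Compos. Math. 159 (2023).
\bibitem[BPR]{BPR} Yu. Bilu, P. Parent and M. Rebolledo, \emph{Rational points on $X_0^+(p^r)$}, Ann. Inst. Fourier 63 (2013).
\bibitem[Bo]{Bo} E. Bombieri, \emph{On the Thue--Siegel--Dyson theorem}, Acta Math. 148 (1982).
\bibitem[BL]{BL} S. Bosch and W. L\"utkebohmert, \emph{Degenerating abelian varieties}, Topology 30 (1991).
\bibitem[BC]{BC} A. Bourdon and P. L. Clark, \emph{Torsion points and Galois representations on CM elliptic curves}, Pacific J. Math. 305 (2020).
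\bibitem[CT]{CT} A. Chambert-Loir and A. Thuillier, \emph{Mesures de Mahler et \'equidistribution logarithmique}, Ann. Inst. Fourier 59 (2009).
\bibitem[CHH]{CHH} M. Cowling, U. Haagerup and R. Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. 387 (1988).
\bibitem[DL]{DL} N. Dogra and S. Le Fourn, \emph{Quadratic Chabauty for modular curves and modular forms of rank one}, Math. Ann. 380 (2021).
\bibitem[DLM]{DLM} V. Dose, G. Lido and P. Mercuri, \emph{Automorphisms of Cartan modular curves of prime and composite level}, Algebra Number Theory 16 (2022).
\bibitem[El]{El} N. Elkies, \emph{On elliptic $K$-curves}, in Modular curves and abelian varieties, Birkh\"auser, 2004.
\bibitem[Fl]{Fl} E. Florit, \emph{Non-split Cartan curves and a characterization of fake elliptic curves}, arXiv:2608.03934.
\bibitem[Fr]{Fr} S. Frengley, \emph{Congruences of elliptic curves arising from non-surjective mod $N$ Galois representations}, arXiv:2111.05813.
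\bibitem[GP]{GP} N. Garcia-Fritz and H. Pasten, \emph{Effective Mordell for curves with enough automorphisms}, preprint, 2025.
\bibitem[GR]{GR} \'E. Gaudron and G. R\'emond, \emph{Polarisations et isog\'enies}, Duke Math. J. 163 (2014).
\bibitem[GHL]{GHL} D. Goldfeld, J. Hoffstein and D. Lieman, \emph{An effective zero-free region}, appendix to J. Hoffstein and P. Lockhart, Ann. of Math. 140 (1994).
\bibitem[Gr]{Gr} B. H. Gross, \emph{Local heights on curves}, in Arithmetic geometry, Springer, 1986.
\bibitem[HLLMP]{HLLMP} S. Hashimoto, G. M. Lido, D. Lombardo, N. Mascot and P. Parent, \emph{Equationless quadratic Chabauty for non-split Cartan modular curves}, arXiv:2608.10919.
\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.
\bibitem[KM]{KM} N. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Princeton Univ. Press, 1985.
\bibitem[LH]{LH} \emph{Local heights on non-split Cartan modular curves}, arXiv:2612.35425.
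\bibitem[MW]{MW} D. Masser and G. W\"ustholz, \emph{Galois properties of division fields of elliptic curves}, Bull. London Math. Soc. 25 (1993).
\bibitem[Ne]{Ne} J. Nekov\'a\v r, \emph{The Euler system method for CM points on Shimura curves}, in $L$-functions and Galois representations, Cambridge Univ. Press, 2007.
\bibitem[Pa]{Pa} P. Parent, \emph{Heights on squares of modular curves}, with an appendix by P. Autissier, arXiv:1606.09553.
\bibitem[Tu]{Tu} G. C. Turcas, \emph{On Serre's uniformity question and the Bombieri--Lang conjecture}, arXiv:2612.13015.
\bibitem[Vo1]{Vo1} P. Vojta, \emph{Dyson's lemma for products of two curves of arbitrary genus}, Invent. Math. 98 (1989).
\bibitem[Vo2]{Vo2} P. Vojta, \emph{Siegel's theorem in the compact case}, Ann. of Math. 133 (1991).
\bibitem[Yu]{Yu} X. Yuan, \emph{Big line bundles over arithmetic varieties}, Invent. Math. 173 (2008).
\bibitem[YZ]{YZ} X. Yuan and S.-W. Zhang, \emph{Adelic line bundles on quasi-projective varieties}, arXiv:2105.13587.
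\bibitem[Zh]{Zh} S.-W. Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. 4 (1995).
\end{thebibliography}

\end{document}
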